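\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ldiam}{\operatorname{diam}_{\Z}}
\DeclareMathOperator{\LD}{LD}

\title{Counting Lattice Diameter Segments: An Elementary Proof}
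\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice diameter segment of a polytope joins two of its lattice points and passes through as many lattice points as possible. Averkov, Brose, De~Loera, Lopez-Campos and Torres showed that the number of these segments in the $k$-th dilate of a lattice polytope is a quasi-polynomial for large $k$. Their argument rests on Pikhurko's theorem about interior lattice points and on Woods's theorem about Presburger counting functions. We give a short proof from first principles, which uses neither of these, nor Ehrhart's theorem. It also provides an explicit period. Finally, we shorten the proofs of their algorithmic result in fixed dimension and of their Borsuk-type bound.
\end{abstract}

\maketitle

\noindent\emph{Mathematics Subject Classification.} 52B20, 52C07, 05A15.

\section{Introduction}

This note is about the longest strings of collinear lattice points in a polytope, and about how many of them there are when the polytope is dilated. We begin with the objects to be counted.

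\begin{definition}
The \emph{lattice length} of a segment with endpoints $\bx,\by\in\Z^d$ is
\[
|[\bx,\by]\cap\Z^d|-1=\gcd(\by-\bx).
\]
The \emph{lattice diameter} $\ldiam(S)$ of a bounded set $S\subset\R^d$ is the largest lattice length of a segment with both endpoints in $S\cap\Z^d$. The segments that attain it are the \emph{lattice diameter segments} of $S$. For a polytope $P$ and an integer $k\ge1$, we write $\LD_P(k)$ for the number of lattice diameter segments of $kP$.
\end{definition}

{\bf Motivation and related work.} Early work on the lattice diameter, mostly in the plane, is due to Corzatt \cite{Cor74}, Alarcon \cite{Ala95}, and B\'ar\'any and F\"uredi \cite{BF01}. Soprunov and Soprunova \cite{SS16} studied the growth of this invariant, and of the more general Minkowski length, under dilation. The function $\LD_P$ was introduced by Averkov, Brose, De~Loera, Lopez-Campos and Torres \cite{ABDLT}, who proved an analogue of Ehrhart's theorem for it.

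Their proof, the only one we know in arbitrary dimension, has two stages. The first shows that only finitely many directions occur among the lattice diameter segments of all dilates. It uses Pikhurko's theorem \cite{Pik01}, by which a lattice polytope with interior lattice points has one that lies deep inside. The second stage describes the lines carrying these segments by a quantified formula of Presburger arithmetic, and applies Woods's general theorem \cite{Woo15} on counting the solutions of such formulas.

\subsection*{Our Contributions}

We give a self-contained proof of this Ehrhart-type theorem. The polytope does not have to be full-dimensional.

\begin{mainthm}
For every lattice polytope $P\subset\R^d$ of positive dimension, the function $\LD_P$ is eventually quasi-polynomial.
\end{mainthm}

In Section~\ref{sec:slack} we count the lattice points of a dilated polytope at which some of the defining inequalities have prescribed slacks. This takes one induction. In Section~\ref{sec:count} we deduce the theorem from two observations.
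\begin{enumerate}
\item The vertices of $kP$ already give $\ldiam(kP)\ge k$. This forces the primitive direction of every lattice diameter segment into $P-P$, and it replaces Pikhurko's theorem.
\item The amount by which a segment falls short of the real optimum is the slack of one linear inequality. So we count the segments of each fixed shortfall separately and take the first count that is not zero. Maximality never has to be written as a formula, and Presburger arithmetic is not needed.
\end{enumerate}
The only facts we assume are the basic properties of rational polytopes and that the partial sums of a polynomial sequence form a polynomial sequence.

Section~\ref{sec:further} is independent of the rest. It shortens the proofs of two other theorems of \cite{ABDLT}, namely the polynomial-time algorithm in fixed dimension and the discrete Borsuk bound. There the ideas remain those of \cite{ABDLT}. We do not treat their planar algorithm or their hardness results.

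{\bf Remarks on the origin of the ideas.} From \cite{ABDLT} we keep the plan of passing to finitely many directions, in each of which a segment is described by linear inequalities. The quasi-polynomiality in Lemma~\ref{lem:slack} is known, being a special case of a theorem of Chen, Li and Sam \cite{CLS12}. Identity \eqref{eq:peel} is the device they use in their Section~3 to reduce such counts to Ehrhart's theorem. We combine it instead with translation by a vertex and summation, as in the proofs of Ehrhart's theorem by Sam \cite{Sam09} and by Sam and Woods \cite{SW10}. The resulting induction is a counting version of the usual one for Hilbert functions.

Soprunov and Soprunova \cite[Section~2]{SS16} observed that a convex body has long chords in only finitely many primitive directions, and they controlled $kP$ by adding multiples of a rational optimum. We use both ideas. The second belongs to the asymptotic theory of integer programs begun by Gomory \cite{Gom65}; see also \cite[Section~4]{DMO25}. Our contribution is to combine these elementary tools so that they count the optimal segments.

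\subsection*{Notation}
We write $[m]=\{1,\dots,m\}$, denote the standard unit vectors by $\be_j$, and compare vectors coordinatewise. A function on the positive integers is \emph{eventually quasi-polynomial with period $q$} if on each residue class modulo $q$ it coincides with a polynomial for all large arguments. The period need not be minimal. For a fixed $q$, such functions are closed under sums.

\section{Counting lattice points with prescribed slacks}\label{sec:slack}

Let $Q=\{\bz\in\R^n:\bA\bz\le\bb\}$ be a polytope, where $\bA\in\Z^{m\times n}$ and $\bb\in\Z^m$. Redundant inequalities are allowed. The \emph{slacks} of a point $\bz\in kQ$ are the coordinates of $k\bb-\bA\bz$. For $I\subseteq[m]$ and $\bc\in\Z_{\ge0}^m$ put
\[
f_{I,\bc}(k):=\#\{\bz\in\Z^n : k\bb-\bA\bz\ge\bc,\ \text{with equality in every coordinate } i\in I\}.
\]
The points counted lie in $kQ$, so this number is finite.

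\begin{lemma}\label{lem:slack}
Let $q$ be a positive integer such that $qQ$ is a lattice polytope. Then every $f_{I,\bc}$ is eventually quasi-polynomial with period $q$.
\end{lemma}

\begin{proof}
We use induction on $m-|I|$. Let $F$ be the face of $Q$ on which the inequalities indexed by $I$ are tight. If $F$ is empty, then by compactness their slacks add up to at least some $\varepsilon>0$ on $Q$, and hence to at least $\varepsilon k$ on $kQ$. In this case $f_{I,\bc}(k)=0$ for large $k$.

Otherwise choose a vertex $\bv$ of $F$. It is a vertex of $Q$, so $q\bv\in\Z^n$. The vector $\bh:=q(\bb-\bA\bv)$ is integral, non-negative, and zero on $I$. Replacing $(\bz,k)$ by $(\bz+q\bv,k+q)$ adds $\bh$ to $k\bb-\bA\bz$, and therefore
\begin{equation}\label{eq:shift}
f_{I,\bc}(k)=f_{I,\bc+\bh}(k+q).
\end{equation}
For $j\notin I$ and any $\bc'\in\Z_{\ge0}^m$, an integer slack that is at least $c'_j$ is either equal to $c'_j$ or at least $c'_j+1$. This gives
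\begin{equation}\label{eq:peel}
f_{I,\bc'}-f_{I,\bc'+\be_j}=f_{I\cup\{j\},\bc'}.
\end{equation}
Go from $\bc$ to $\bc+\bh$ in unit steps, all of which are in coordinates outside $I$. By \eqref{eq:peel}, the function $g:=f_{I,\bc}-f_{I,\bc+\bh}$ is a finite sum of functions of the form $f_{I\cup\{j\},\bc'}$. The sum is empty if $I=[m]$. By induction, $g$ is eventually quasi-polynomial with period $q$. Now \eqref{eq:shift} reads
\[
f_{I,\bc}(k+q)-f_{I,\bc}(k)=g(k+q),
\]
and summing along each residue class modulo $q$ proves the claim.
\end{proof}

\section{Counting lattice diameter segments in dilations}\label{sec:count}

Let $P\subset\R^d$ be a lattice polytope of positive dimension. Consider the finite, non-empty set
\[
D:=\bigl((P-P)\cap\Z^d\bigr)\setminus\{\0\},
\]
and for each $\bu\in D$ the rational polytope
\[
Q_\bu:=\{(\bx,s)\in\R^{d+1} : s\ge0,\ \bx\in P,\ \bx+s\bu\in P\}.
\]
A \emph{$k$-triple} is a triple $(\bu,\bx,s)$ with $\bu\in D$ and $(\bx,s)\in kQ_\bu\cap\Z^{d+1}$. The last condition says that $s$ is a non-negative integer and that $\bx$ and $\bx+s\bu$ are lattice points of $kP$.

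\begin{lemma}\label{lem:triples}
The largest value of $s$ among the $k$-triples is $\ldiam(kP)$, and exactly $2\LD_P(k)$ of them attain it.
\end{lemma}

\begin{proof}
Let $\ell=\ldiam(kP)$. Two distinct vertices of $kP$ are congruent modulo $k$, so $\ell\ge k$.

In a $k$-triple, the segment $[\bx,\bx+s\bu]$ has lattice length at least $s$. Hence $s\le\ell$, and if $s=\ell$, then it is a lattice diameter segment. Conversely, let $(\bx,\by)$ be the endpoints of a lattice diameter segment of $kP$, in either order. Since $P-P$ is convex and contains $\0$, the non-zero integer vector $\bu:=(\by-\bx)/\ell$ satisfies
\[
\bu\in\tfrac{k}{\ell}\,(P-P)\subseteq P-P.
\]
So $(\bu,\bx,\ell)$ is a $k$-triple. The $k$-triples with $s=\ell$ are thus in bijection with the oriented lattice diameter segments.
\end{proof}

\begin{theorem}\label{thm:main}
For every lattice polytope $P\subset\R^d$ of positive dimension, the function $\LD_P$ is eventually quasi-polynomial. Any positive integer $q$ such that $qQ_\bu$ is a lattice polytope for all $\bu\in D$ is a period.
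\end{theorem}

\begin{proof}
Such a $q$ exists because $D$ is finite. Let $\delta$ be the maximum of $s$ over all the polytopes $Q_\bu$. It is attained at a vertex $(\bx^*,\delta)$ of some $Q_{\bu^*}$, and $q(\bx^*,\delta)\in\Z^{d+1}$. Describe each $Q_\bu$ by integral inequalities, taking the valid inequality $qs\le q\delta$ as the first one. At a $k$-triple, its slack is the non-negative integer $q(\delta k-s)$, which we call the \emph{deficit}.

Let $N_j(k)$ be the number of $k$-triples of deficit $j$. Then $N_j$ is the sum of the functions $f_{\{1\},j\be_1}$ of the polytopes $Q_\bu$. By Lemma~\ref{lem:slack}, it is eventually quasi-polynomial with period $q$. By Lemma~\ref{lem:triples},
\begin{equation}\label{eq:first}
2\LD_P(k)\ \text{ is the first non-zero term of the sequence }\ N_0(k),\,N_1(k),\,N_2(k),\dots
\end{equation}

Fix $r\in[q]$ and let $k$ range over the class $k=r+tq$ with $t\in\Z_{\ge0}$. If $\bv$ is a vertex of $P$, then $(\bv,0)\in Q_{\bu^*}$. By convexity,
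\[
r\,(\bv,0)+tq\,(\bx^*,\delta)
\]
is a lattice point of $kQ_{\bu^*}$. Its deficit is $q\delta r$, which does not depend on $t$. Hence there is a least $j$ such that $N_j$ is not eventually zero on this class. For all large $k$ in the class we have $N_0(k)=\dots=N_{j-1}(k)=0$. We also have $N_j(k)\ne0$, because a non-zero polynomial has only finitely many roots. By \eqref{eq:first}, $\LD_P(k)=\frac12N_j(k)$ for all these $k$. So $\LD_P$ eventually coincides with a polynomial on the class.
\end{proof}

\begin{remark}\label{rem:more}
The proof gives some further information. With $j$ as above, $\ldiam(kP)=\delta k-j/q$ for all large $k$ in the class. If $s<\delta$ on all of $Q_\bu$, then the deficits of the $k$-triples with this $\bu$ tend to infinity with $k$. So only the directions that attain $\delta$ contribute to $\LD_P(k)$ for large $k$. Finally, distinct parallel lattice diameter segments of $kP$ are disjoint, and each contains more than $k$ lattice points. Hence $\LD_P(k)\le|D|\cdot|kP\cap\Z^d|/k$, and the quasi-polynomial has degree at most $d-1$.
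\end{remark}

We illustrate the method on the parallelogram treated in \cite[Section~4]{ABDLT}.

\begin{example}
Let $P=\{\bx\in\R^2: 0\le 3x_1-x_2\le14,\ 0\le 5x_2-x_1\le14\}$. The maximum of $s$ on $Q_\bu$ is $14/\max(|3u_1-u_2|,|5u_2-u_1|)$. So $\delta=14/3$, and it is attained only for $\bu=\pm(1,0)$. The deficit is proportional to $e:=14k-3s$. With $p:=3x_1-x_2$, the $k$-triples with $\bu=(1,0)$ are given by
\[
0\le p\le e,\qquad 0\le s\le 14x_1-5p\le 14k.
\]
The least possible value of $e$ is the remainder of $2k$ modulo $3$. For this $e$ and each of the $e+1$ values of $p$, the integer $x_1$ runs from $\lceil k/3\rceil$ to $k$. Thus, for large $k$,
\[
\LD_P(k)=(e+1)\bigl(\lfloor 2k/3\rfloor+1\bigr).
\]
This equals $\frac23k+1$, $2k+1$ and $\frac43k+\frac43$ for $k\equiv0,1,2\pmod 3$, respectively, in agreement with \cite{ABDLT}.
\end{example}

\section{The algorithm in fixed dimension and the Borsuk bound}\label{sec:further}

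The algorithm below is the binary search of \cite{ABDLT}. A bounding box removes the appeal to Barvinok's counting algorithm, and starting the search at $s=0$ removes the degenerate cases. We use Lenstra's theorem \cite{Len83}: for a fixed number of variables, one can find an integer solution of a rational system of linear inequalities, or decide that there is none, in polynomial time. A result of this kind cannot be avoided, since the task includes deciding whether $P$ contains a lattice point.

\begin{theorem}[\cite{ABDLT}]
For each fixed $d\ge1$ there is a polynomial-time algorithm which, given a rational polytope $P=\{\bx\in\R^d:\bA\bx\le\bb\}$, returns a lattice diameter segment of $P$ or reports that $P\cap\Z^d=\emptyset$.
\end{theorem}

\begin{proof}
Cramer's rule, applied to the vertices, gives an integer $R$ of polynomial encoding length with $P\subseteq[-R,R]^d$. Then $\ldiam(P)\le2R$. For an integer $s\ge0$, we have $\ldiam(P)\ge s$ exactly when $P$ contains lattice points $\bx,\bx+\bu,\dots,\bx+s\bu$ with $\bu\in\Z^d\setminus\{\0\}$. Reversing their order if necessary, we may assume that $\bu$ has a positive coordinate. By convexity, the condition is therefore that for some $i\in[d]$ the system
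\[
\bA\bx\le\bb,\qquad \bA(\bx+s\bu)\le\bb,\qquad u_i\ge1
\]
has a solution $(\bx,\bu)\in\Z^{2d}$. For given $s$ and $i$ this system is linear, so Lenstra's theorem applies. If $s=0$ is infeasible, then $P\cap\Z^d=\emptyset$. Otherwise bisection on $\{0,\dots,2R\}$ finds the largest feasible $s$ together with a solution, and we return $[\bx,\bx+s\bu]$.
\end{proof}

For the Borsuk bound, the parity argument of \cite{ABDLT} can be turned into an explicit coloring. This makes their analysis of the Borsuk graph unnecessary.

\begin{theorem}[\cite{ABDLT}]
Every finite set $S\subset\Z^d$ with at least two points can be partitioned into at most $2^d$ parts of smaller lattice diameter. The set $\{0,1\}^d$ requires $2^d$ parts.
\end{theorem}

\begin{proof}
Let $\ell=\ldiam(S)$, and color $\bx\in S$ by $(\lfloor x_1/\ell\rfloor,\dots,\lfloor x_d/\ell\rfloor)$ modulo $2$. If $\gcd(\by-\bx)=\ell$, then $\by-\bx=\ell\bu$ with $\gcd(\bu)=1$, so some $u_i$ is odd. Since $\lfloor y_i/\ell\rfloor-\lfloor x_i/\ell\rfloor=u_i$, the points $\bx$ and $\by$ have different colors. The color classes are the required parts. The set $\{0,1\}^d$ has lattice diameter $1$, so it must be split into single points.
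\end{proof}

\end{document}
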